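\documentclass{amsart}

\usepackage{amsfonts,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{A Short Proof that the Real 1-Sphere Embeds Uniquely in the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Freudenburg showed that all polynomial embeddings of the real circle $\Sp^1$ in $\R^2$ are equivalent, by going through the classification of closed $\C^*$-embeddings in $\C^2$. This paper gives a direct proof, with no classification and no division into cases. One intersection number is computed by Rokhlin's method, and the Riemann-Roch inequality then produces the required coordinates.
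\end{abstract}

\maketitle

\pagestyle{plain}

\section{Introduction}

Suppose that a curve in the real affine plane is isomorphic, as an algebraic variety over $\R$, to the circle $\Sp^1$. A question of Daigle asks whether some polynomial automorphism of the plane carries it to the curve $x^2+y^2=1$. Freudenburg \cite{Freudenburg} showed that the answer is yes. His theorem, stated below as {\it Theorem\,\ref{main}}, does for the circle what the theorem of Abhyankar, Moh and Suzuki \cite{AM,Suzuki} does for the line. The purpose of this paper is to give it a short, self-contained proof.

The proof in \cite{Freudenburg}, which is the only earlier one known to us, starts from the classification of closed embeddings of $\C^*$ in $\C^2$. This is the subject of \cite{CKR,KPR} and of further work of Koras and Palka cited in \cite{Freudenburg}. The nine resulting types of equations are then examined one at a time, with the help of polar groups and the Abhyankar-Moh-Suzuki Theorem. None of these results is used here.

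We use instead the fact that the real points of the curve bound a disk in $\R^2$. They also cut the complex curve into two halves, and attaching the disk to each half gives two spheres in a suitable completion of $\C^2$. These spheres have intersection number $1$, because the tangent of a simple closed plane curve turns exactly once. It follows that the spheres behave numerically like lines in $\PP^2$, and the curve like a conic. The Riemann-Roch inequality supplies the corresponding linear functions, and these are the new coordinates.

The idea of capping off the halves of a real curve, and of intersecting them after a push along $i$ times a real vector field, is due to Rokhlin \cite{Rokhlin74,Rokhlin78}. {\it Prop.\,\ref{halves}} is an instance of his formula of complex orientations; see \cite{Zvonilov} for singular curves and \cite[\S 4.2]{DK} for curves on surfaces. We prove in full the case that we need. The study of an affine plane curve through the boundary of a completion is also a standard method; see for example \cite{CKR,KPR}. What is added here is the observation that Rokhlin's computation, made on the right completion, forces the embedding to be standard.
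\medskip

\noindent {\bf Notation and Terminology.}
Throughout, $A=\R[x,y]$ and $B=\C[x,y]=A\oplus iA$. A bar denotes complex conjugation, which acts on $B$ through the coefficients. A point or curve is {\bf real} if conjugation maps it to itself. The map $\im:\C^2\to\R^2$ takes the imaginary part of each coordinate.

Intersection numbers of divisors, and more generally of oriented 2-cycles, on a smooth projective complex surface $X$ are written with a dot. The canonical class is $K$. For a divisor $L$, the space of rational functions $h$ with $h=0$ or $\dv(h)+L\ge 0$ is $H^0(L)$, and its dimension is $h^0(L)$. We call $L$ {\bf nef} if $L\cdot Z\ge 0$ for every effective divisor $Z$.

\section{Preliminary Results}\label{prelim}

Besides the elementary properties of blowing up and of intersection numbers, we use three textbook facts.
\begin{itemize}
\item A smooth simple closed curve in an oriented plane bounds a closed disk. If the curve is oriented as the boundary of this disk, its velocity vector has winding number $1$ (Hopf's Umlaufsatz \cite{Hopf}).
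\item A smooth rational curve $Z$ on a smooth projective surface satisfies $Z^2+K\cdot Z=-2$ (adjunction, \cite[V.1.5]{Hartshorne}).
\item A divisor $L$ on a smooth projective rational surface satisfies $h^0(L)+h^0(K-L)\ge 1+\frac12(L^2-K\cdot L)$ (Riemann-Roch, \cite[V.1.6]{Hartshorne}).
\end{itemize}

In this section, $P\in A$ is given together with an identification of $A/PA$ with the coordinate ring $\R[a,b]$ of $\Sp^1$, where $a^2+b^2=1$.

\subsection{The Curve and the Disk}

Put $t=a+ib$. Then $B/PB=\C[t,t^{-1}]$ and $\bar t=t^{-1}$, and the quotient map $\pi:B\to\C[t,t^{-1}]$ commutes with conjugation. The pair of Laurent polynomials $\gamma=(\pi(x),\pi(y))$ is an isomorphism from $\C^*$ onto the curve $C=\{P=0\}\subset\C^2$, and:
\begin{equation}\label{conj}
\overline{\gamma(\tau)}=\gamma(1/\bar\tau)\qquad (\tau\in\C^*)
\end{equation}
Since $\gamma$ is injective, $\gamma(\tau)$ is real if and only if $|\tau|=1$. Thus $\Gamma=C\cap\R^2$ is a smooth simple closed curve, parametrized by $\gamma(e^{i\theta})$. Let $\Delta\subset\R^2$ be the closed disk which it bounds. Orient $\R^2$, and with it $\Delta$, so that $\partial\Delta=\Gamma$. Note that $\Delta\cap C=\Gamma$.

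The first lemma moves $\Delta$ into the complex domain without creating new intersections with $C$.

\begin{lemma}\label{flow}
There are a polynomial vector field $\xi$ on $\R^2$, equal along $\Gamma$ to the velocity $\frac{d}{d\theta}\gamma(e^{i\theta})$, and a smooth family of embeddings $\psi_s:\Delta\to\C^2$, defined for small $s\ge 0$ and with $\psi_0$ the inclusion, such that:
\begin{itemize}
\item[(a)] $P(\psi_s(z))=P(z)$ for $z\in\Delta$;
\item[(b)] $\psi_s(\gamma(\tau))=\gamma(e^{-s}\tau)$ for $|\tau|=1$;
\item[(c)] $s^{-1}\im\psi_s\to\xi$ uniformly on $\Delta$ as $s\to 0$.
\end{itemize}
\end{lemma}

\begin{proof}
The vector field $\eta=(-P_y,P_x)$ on $\C^2$ is tangent to $C$, and it has no zero on $C$ because $B/PB$ is regular. Hence $\eta(\gamma(\tau))=u(\tau)\,i\tau\gamma'(\tau)$ for a unit $u=ct^k$ of $\C[t,t^{-1}]$. For $\tau=e^{i\theta}$, both $\eta(\gamma(\tau))$ and $i\tau\gamma'(\tau)=\frac{d}{d\theta}\gamma(e^{i\theta})$ are real vectors. So $u$ is real on the unit circle, which means that $k=0$ and $c\in\R^*$. Put $\xi=\eta/c$. Then:
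\[
\xi(\gamma(\tau))=i\tau\gamma'(\tau)\qquad(\tau\in\C^*)
\]
Let $\psi_s$ be the flow of the vector field $i\xi$ on $\C^2$. It is defined near the compact set $\Delta$ for small $s$. Part (a) holds because $dP(i\xi)=0$, and (b) holds because $\frac{d}{ds}\gamma(e^{-s}\tau)=i\xi(\gamma(e^{-s}\tau))$. Part (c) follows from the expansion $\psi_s(z)=z+is\xi(z)+O(s^2)$, since $z$ and $\xi(z)$ are real for $z\in\Delta$.
\end{proof}

\subsection{A Real Completion}

\begin{lemma}\label{completion}
There is a smooth projective surface $X\supset\C^2$, to which conjugation extends, with the following properties.
\begin{itemize}
\item[(a)] The irreducible components of the boundary $X\setminus\C^2$ are real curves, and their classes generate $H_2(X,\Z)$.
\item[(b)] The extension $\gamma:\PP^1\to X$ is injective. The points $p=\gamma(0)$ and $\bar p=\gamma(\infty)$ lie on the same boundary component $E$, and on no other.
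\end{itemize}
\end{lemma}

\begin{proof}
Start with $\PP^2$. By (\ref{conj}), the points $\gamma(0)$ and $\gamma(\infty)$ at infinity are conjugate. If they coincide, this point is real; blow it up, and repeat. Each center is a singular point of the closure of $C$, so each step lowers the arithmetic genus of that closure. The process therefore stops, at a surface $X$ on which $\gamma(0)\ne\gamma(\infty)$.

The boundary components are the proper transforms of the line at infinity and of the exceptional curves, and all centers were real. This gives (a). Two boundary components meet in at most one point, so such a point is real. Since $p\ne\bar p$, the point $p$ lies on just one component $E$. By conjugation, $E$ is also the only component through $\bar p$.
\end{proof}

Let $\hat C=\gamma(\PP^1)$ be the closure of $C$ in $X$. By conjugation, its local intersection numbers with $E$ at $p$ and at $\bar p$ are equal. Denote their common value by $\mu\ge1$. At this stage, $\hat C$ might be singular at these two points.

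\section{Main Result}

\begin{theorem}\label{main} {\rm (Freudenburg \cite[Thm.\,3.1]{Freudenburg})}
Let $Q=x^2+y^2-1$, and suppose that $P\in A$ satisfies $A/PA\cong_{\R}A/QA$. Then there are $f,g\in A$ and $\lambda\in\R^*$ with:
\[
A=\R[f,g]\quad\text{and}\quad P=\lambda(f^2+g^2-1)
\]
\end{theorem}

The constant $\lambda$ does not affect the embedding. It is left out of the statement in \cite{Freudenburg}, but it is needed, as explained in {\it Section\,\ref{constant}}.

We keep the notation of {\it Section\,\ref{prelim}}. The topological input is {\it Prop.\,\ref{halves}}. It is turned into a statement about divisors in {\it Prop.\,\ref{line}}, and into a statement about polynomials in {\it Prop.\,\ref{degree}}.

\subsection{The Two Halves}

Give the two hemispheres of $\PP^1$ their complex orientations. Their images under $\gamma$ have boundaries $\Gamma$ and $-\Gamma$, so we obtain two 2-cycles in $X$:
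\[
S_+=\gamma(|\tau|\le 1)-\Delta\quad\text{and}\quad S_-=\gamma(|\tau|\ge 1)+\Delta
\]

\begin{proposition}\label{halves}
$S_+\cdot S_-=1$
\end{proposition}

\begin{proof}
Let $s>0$ be small. By {\it Lemma\,\ref{flow}}(b), $S_+$ is homotopic to the cycle:
\[
\gamma(|\tau|\le e^{-s})-\psi_s(\Delta)
\]
The first piece is disjoint from $S_-$, since $\gamma$ is injective on $\PP^1$ and $\Delta\cap C=\Gamma$. By {\it Lemma\,\ref{flow}}(a),(b), the second piece meets $\hat C$ only in $\psi_s(\Gamma)=\gamma(|\tau|=e^{-s})$, so it is disjoint from $\gamma(|\tau|\ge1)$. Only the two disks $\psi_s(\Delta)$ and $\Delta$ can meet, and they do so away from their boundaries. Therefore:
\[
S_+\cdot S_-=-\,\psi_s(\Delta)\cdot\Delta
\]

Choose $d>0$ such that $\xi$ has no zero on $N=\{z\in\Delta : \operatorname{dist}(z,\Gamma)\le d\}$. For small $s$, {\it Lemma\,\ref{flow}}(c) shows that $\im\psi_s$ has no zero on $N$, and in addition $|\psi_s(z)-z|<d$ on $\Delta$. So every real point of $\psi_s(\Delta)$ lies in the interior of $\Delta$, and $\psi_s(\Delta)\cdot\Delta=\psi_s(\Delta)\cdot\R^2$.

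Now $\R^2$ is the zero set of $\im:\C^2\to\R^2$. If $(e_1,e_2)$ is a positive basis of $\R^2$, then $(e_1,e_2,ie_1,ie_2)$ is a {\it negative} real basis of $\C^2$. Hence $-\,\psi_s(\Delta)\cdot\R^2$ is the algebraic number of zeros of $\im\psi_s:\Delta\to\R^2$, that is, the winding number of $\im\psi_s$ along $\Gamma$. By {\it Lemma\,\ref{flow}}(c), for small $s$ this equals the winding number of $\xi$ along $\Gamma$. Since $\xi$ is the velocity of $\Gamma$, that number is $1$.
\end{proof}

\subsection{The Class of a Line}

By {\it Lemma\,\ref{completion}}(a), $S_+$ is homologous to a divisor $L$ which is an integral combination of boundary components.

\begin{proposition}\label{line}
The curve $\hat C$ and the divisor $L$ have the following properties.
\begin{itemize}
\item[(a)] $\hat C$ is smooth, and is transverse to $E$ at $p$ and $\bar p$.
\item[(b)] $L\cdot E=1$, and $L\cdot D=0$ for every other boundary component $D$. The coefficient of $E$ in $L$ is $1$.
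\item[(c)] $L$ is nef, $L\cdot\hat C=2$, and $h^0(L)\ge3$.
\end{itemize}
\end{proposition}

\begin{proof}
The cycle $S_+$ meets the boundary only at $p$, and coincides with $\hat C$ near that point. The same is true of $S_-$ at $\bar p$. So $S_\pm\cdot E=\mu$, and $S_\pm\cdot D=0$ for every other boundary component $D$. If $m\in\Z$ is the coefficient of $E$ in $L$, then {\it Prop.\,\ref{halves}} gives:
\[
1=S_+\cdot S_-=L\cdot S_-=m\mu\implies m=\mu=1
\]
This proves (a) and (b), and shows that $L^2=1$.

The divisors $\hat C$ and $2L$ have the same intersection number with each boundary component, hence with every class in $H_2(X,\Z)$. Thus $L\cdot\hat C=2$ and $\hat C^2=4$. An irreducible curve of positive self-intersection is nef, so $L$ is nef. Adjunction for $\hat C\cong\PP^1$ reads $4+2K\cdot L=-2$, so $K\cdot L=-3$. Since $L$ is nef and $(K-L)\cdot L=-4$, we have $h^0(K-L)=0$. By Riemann-Roch, $h^0(L)\ge 1+\frac12(1+3)=3$.
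\end{proof}

\subsection{A Degree Function}

For nonzero $h\in B$, let $\delta(h)=-\ord_E(h)$ be the order of its pole along $E$, and put $\delta(0)=-\infty$. Then $\delta(hh')=\delta(h)+\delta(h')$. For $n\in\Z$, define the complex vector space:
\[
B_n=\{h\in B:\delta(h)\le n\}
\]
Since $E$ is real, each $B_n$ is stable under conjugation. For $n\ge0$, let $T_n\subset\C[t,t^{-1}]$ be the span of $t^{-n},\dots,t^n$.

\begin{proposition}\label{degree}
The spaces $B_n$ have the following properties.
\begin{itemize}
\item[(a)] $B_n=\{0\}$ for $n<0$, and $\dim B_1\ge3$.
\item[(b)] For $n\ge0$, $\pi$ maps $B_n$ into $T_n$, with kernel $PB_{n-2}$.
\end{itemize}
\end{proposition}

\begin{proof}
Given nonzero $h\in B$, write $\dv(h)=Z+W$, where $Z\ge0$ is the closure of the divisor of $h$ on $\C^2$, and $W$ is supported on the boundary. We have $L\cdot\dv(h)=0$, and $L\cdot W=\ord_E(h)$ by {\it Prop.\,\ref{line}}(b). Since $L$ is nef:
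\[
\delta(h)=L\cdot Z\ge0
\]
So $B_n=\{0\}$ for $n<0$. Moreover, $H^0(L)\subset B_1$, because $L$ is supported on the boundary and contains $E$ with coefficient $1$. This proves (a).

Taking $h=P$ gives $\delta(P)=L\cdot\hat C=2$, so $B_n\cap PB=PB_{n-2}$. Finally, let $h\in B_n$, and let $w$ be a local equation of $E$ at $p$. No other boundary component passes through $p$, so $w^nh$ is regular at $p$. By {\it Prop.\,\ref{line}}(a), $w\circ\gamma$ has a simple zero at $0$. Hence $\pi(h)=h\circ\gamma$ has a pole of order at most $n$ at $0$. The same holds at $\infty$, so $\pi(h)\in T_n$.
\end{proof}

\subsection{The Coordinates}

\begin{proof}[Proof of Theorem\,\ref{main}]
By {\it Prop.\,\ref{degree}}, $\pi$ is injective on $B_0$ and on $B_1$. Since $T_0=\C$ and $\dim T_1=3$, it follows that $B_0=\C$ and that $\pi:B_1\to T_1$ is bijective. Let $f,g\in B_1$ be the preimages of $a,b\in T_1$. Then $\bar f,\bar g\in B_1$ are also preimages of $a,b$, so $f,g\in A$.

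Put $u=f+ig$ and $v=f-ig$, so that $\pi(u)=t$ and $\pi(v)=t^{-1}$. The element $uv-1$ of $B_2$ is killed by $\pi$, so it lies in $PB_0=\C P$. It is not zero, because $u$ is not constant. As $P$ and $uv-1=f^2+g^2-1$ both belong to $A$, we obtain:
\[
P=\lambda(f^2+g^2-1)\quad\text{for some }\lambda\in\R^*
\]

We show by induction that $B_n\subset\C[f,g]$, this being trivial for $n<0$. Given $n\ge 0$ and $h\in B_n$, write $\pi(h)=\sum_{|k|\le n}c_kt^k$. Then:
\[
h-c_0-\sum_{k=1}^n(c_ku^k+c_{-k}v^k)\ \in\ B_n\cap\ker\pi\ =\ PB_{n-2}\ \subset\ \C[f,g]
\]
So $h\in\C[f,g]$. Therefore $B=\C[f,g]$, and taking real parts gives $A=\R[f,g]$.
\end{proof}

\section{A Remark on the Constant $\lambda$}\label{constant}

The hypothesis of {\it Theorem\,\ref{main}} determines $P$ only up to a nonzero real factor, so the conclusion has to allow for one. Indeed, if $A=\R[f,g]$, then the only critical value of $\lambda(f^2+g^2-1)$ is $-\lambda$. Thus $\lambda$ is determined by $P$; for example, $P=2Q$ forces $\lambda=2$. The equation $P=f^2+g^2-1$ printed in \cite{Freudenburg} holds exactly when the generator $P$ of the ideal of the curve is scaled to have critical value $-1$, and the theorem shows that this scaling is always possible.

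\end{document}
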